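\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\kt}{\tilde\kappa_\gamma}
\newcommand{\lt}{\tilde\lambda_\gamma}
\newcommand{\vv}[1]{\mathbf{#1}}
\begin{document}

\begin{center}
{\large\bf $CP$ Violating Anomalous Couplings from Single $W$ Production
at a 500 GeV $e^+e^-$ Linear Collider}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study $e^+e^-\to e\nu W$ with the electron or positron tagged at a small
angle. The exchanged photon is then linearly polarized in a known plane, and
$\kt$ rotates the polarization that it passes to the $W$. We construct a $CP$
odd observable from the two decay jets, and bound its signal and variance
analytically. With 50~fb$^{-1}$ at 500~GeV it gives $|\kt|\leq0.022$ at the
95\% confidence level, independently of $\tilde\kappa_Z$ and $g_4^Z$. These
events are not used in the optimal observable analyses of $W$ pairs. For
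unpolarized beams and 500~fb$^{-1}$, adding them lowers the statistical error on
$\kt$ from $7.3\times10^{-3}$ to $3.7\times10^{-3}$ in a fit to all couplings,
and from $4.0\times10^{-3}$ to $2.9\times10^{-3}$ in a fit to dimension six
operators.
\end{abstract}

\section{Introduction}

The standard model predicts no observable $CP$ violation in the self-couplings of
the gauge bosons. Heavy new particles can induce such an effect, and at energies
below their masses it is described by anomalous couplings. In the notation of
Ref.~\cite{hagi} the $CP$ violating couplings of a real photon are
\begin{equation}
{\cal L}=-ie\Big(\kt\,W^\dagger_\mu W_\nu\tilde F^{\mu\nu}
+\frac{\lt}{m^2}\,W^\dagger_{\lambda\mu}W^\mu{}_\nu\tilde F^{\nu\lambda}\Big),
\label{lag}
\end{equation}
where $m$ is the $W$ mass and
$\tilde F^{\mu\nu}=\frac12\epsilon^{\mu\nu\rho\sigma}F_{\rho\sigma}$. The $Z$ has
similar couplings and, in addition, $g_4^Z$. The next to leading order chiral
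Lagrangian generates only $\kt$, $\tilde\kappa_Z$ and $g_4^Z$ \cite{appel}. We
treat this case first and restore $\lt$ afterwards. All couplings are taken to be
constants. Electric dipole moments constrain $\kt$ strongly \cite{edm}, but only
if different contributions do not cancel.

Likhoded, Valencia and Yushchenko \cite{lvy} studied these three couplings at
500~GeV with 50~fb$^{-1}$. At the 95\% confidence level they found $|\kt|\leq0.1$
from $CP$ even distributions. Their $CP$ odd asymmetry gave
$|\tilde\kappa_Z+0.7\kt|\leq0.2$, or $|\kt|\leq0.3$ if $\tilde\kappa_Z=0$.

Semileptonic $W$ pairs analyzed with optimal observables \cite{dn} do much
better. The following numbers are one standard deviation errors for
500~fb$^{-1}$. With one coupling at a time, Ref.~\cite{snow} finds
$2.25\times10^{-3}$ for $\kt$. Gounaris and Papadopoulos \cite{gp} include all
four-fermion diagrams for lepton angles above $5^\circ$. Their result scales to
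$1.56\times10^{-3}$ when $\tilde\kappa_Z=-\tan^2\theta_W\kt$ is imposed. Diehl,
Nachtmann and Nagel \cite{dnn1,dnn2} leave all couplings free, and their error on
$\kt$ is $7.3\times10^{-3}$ for unpolarized beams. It is larger because pair
production is dominated by left-handed electrons, which see a single combination
of $\kt$ and $\tilde\kappa_Z$. Jet flavor tagging has also been studied, at
250~GeV \cite{subba}.

An optimal observable exhausts the information in a given sample, so a better
bound requires other events. The process $e^+e^-\to\nu\bar\nu\gamma$ isolates the
photon couplings, but it has no $CP$ odd signal for real couplings and reaches
only $|\kt|\leq0.13$ at the 95\% confidence level with 500~fb$^{-1}$ \cite{ckk}.
In this paper we use single $W$ production with a lepton scattered by less than
$5^\circ$.

Two ideas that we rely on are known. Polarized photons were proposed as a probe
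of Eq.~(\ref{lag}) for dedicated $e\gamma$ and $\gamma\gamma$ colliders
\cite{photon}. The use of a tagged particle to fix the polarization of an
equivalent photon is standard \cite{budnev}, and has been proposed for $CP$ tests
in photon fusion \cite{chang}. What we add is an observable for the ordinary
$e^+e^-$ mode, analytic bounds on its sensitivity, and the resulting improvement
over $W$ pairs. We work at tree level with a narrow $W$, and do not include
backgrounds or detector effects, as in Refs.~\cite{dnn1,dnn2}. All our numbers
follow from the closed expressions given below.

\section{Amplitudes for $e\gamma\to\nu W$}

We begin with $e^-(p)\gamma(k)\to\nu(p')W^-(q)$ and define $\hat s=(p+k)^2$ and
\begin{equation}
y=\frac{m^2}{\hat s},\quad \tau=\frac{2k\cdot q}{\hat s},\quad
\zeta=1+y-\tau,\quad r=1-y,\quad t=\frac{(p-p')^2}{m^2}=1-\frac\tau y ,
\end{equation}
with $y\leq\tau\leq1$. In the $W$ rest frame the photon, electron and neutrino
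have energies $(\omega,E,E')=(\tau,\zeta,r)\,\hat s/2m$. We put the photon along
$z$. The electron and neutrino then lie in the $xz$ plane, with positive $x$
components and polar angles $2a$ and $2b$. Let
\[
A=\cot a,\qquad B=\cot b,\qquad C=\cos(a-b),\qquad S=\sin(a-b).
\]
The products $p\cdot k$, $p'\cdot k$ and $p\cdot p'$ give
\begin{equation}
\sin^2a=\frac y{\zeta\tau},\qquad \sin^2b=\frac{y(1-\tau)}{r\tau},\qquad
S^2=\frac{y(\tau-y)}{\zeta r},
\end{equation}
and it follows that
\begin{gather}
C^2=\frac{1-\tau}{\zeta r},\qquad A^2=\frac{(\tau-y)(1-\tau)}y,\qquad
B=\frac A{1-\tau},\nonumber\\
S=yBC,\qquad \sin b=\zeta C\sin a .
\label{kin}
\end{gather}
Physically, $A$ is the transverse momentum of the $W$ in units of $m$.

With the left-handed spinors $\chi_a=(-\sin a,\cos a)$ and $\chi_b$, the lepton
current is $j^\mu=N(C,\vv j)$, where $N=2\sqrt{EE'}$ and
$\vv j=(\sin(a+b),iS,\cos(a+b))$. We take the photon polarization
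$\boldsymbol\epsilon$ in the $xy$ plane, so that $\epsilon\cdot q=0$. For $W$
polarization $\vv w$ we write the amplitude as
$(eg/\sqrt2)\,\vv w\cdot\boldsymbol{\cal M}$.

Electron exchange contributes
$(N/\hat s)\,\chi_b^\dagger(\vv w\cdot\boldsymbol\sigma)
[-2\vv p\cdot\boldsymbol\epsilon
+\omega(1-\sigma_z)\,\boldsymbol\epsilon\cdot\boldsymbol\sigma]\chi_a$.
In this gauge the standard $WW\gamma$ vertex reduces to $2\,wFj$, where
$wFj=w_\mu F^{\mu\nu}j_\nu$ and $F^{\mu\nu}=k^\mu\epsilon^\nu-k^\nu\epsilon^\mu$.
Eq.~(\ref{lag}) adds
\[
\kt\,w\tilde Fj+\frac{\lt}{m^2}\big[(q\cdot k')\,w\tilde Fj
+(w\cdot k')\,j\tilde Fq+(q\cdot j)\,q\tilde Fw\big],\qquad k'=q-k .
\]
Replacing $F$ by $\tilde F$ replaces $\boldsymbol\epsilon$ by
$\tilde{\boldsymbol\epsilon}=\hat{\vv z}\times\boldsymbol\epsilon$. This fixes a
sign convention common to $\kt$ and $\lt$, on which our bounds do not depend.
The denominator of the $W$ propagator is $-2m\omega$, and $t=1-2\omega/m$. We
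find
\begin{align}
\frac mN\boldsymbol{\cal M}={}&\frac{2\sin b\cos a}{C}\,\epsilon_x\,\vv j
+\frac S{\cos b}(\epsilon_x+i\epsilon_y)(\sin b,-i\sin b,\cos b)\nonumber\\
&-\vv G_1(\boldsymbol\epsilon)-\frac\kt2\,\vv G_1(\tilde{\boldsymbol\epsilon})
-\frac\lt2\,\vv G_t(\tilde{\boldsymbol\epsilon}),
\end{align}
where $\vv G_t(\boldsymbol\epsilon)=2t\sin a\sin b\;\boldsymbol\epsilon
+(\vv j\cdot\boldsymbol\epsilon)\hat{\vv z}$.

For $\boldsymbol\epsilon=(1,\pm i,0)$ a common factor
$2(N/m)\sin a\sin b=2\sqrt{1-\tau}/\tau$ can be removed, leaving
\begin{align}
\vv M_+&=\zeta(\cos2a,-i,-\sin2a)+\tfrac i2\big[\kt(1,i,A)+\lt(t,it,A)\big],
\nonumber\\
\vv M_-&=r(\cos2b,i,-\sin2b)-\tfrac i2\big[\kt(1,-i,B)+\lt(t,-it,B)\big].
\label{amp}
\end{align}
The unpolarized standard model cross-section is therefore
$\sigma_W\int T\,d\mu$, with
\begin{equation}
\sigma_W=\sqrt2G_F\alpha=46.9~{\rm pb},\qquad T=\zeta^2+r^2,\qquad
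d\mu=\frac y2\,\frac{1-\tau}{\tau^2}\,d\tau .
\end{equation}
The integral is given in Eq.~(\ref{ints}) and agrees with the known result
\cite{ginz}.

The origin of the signal can be read from Eq.~(\ref{amp}). In the forward
direction, $A=B=t=0$, the coupling $\kt$ gives the two photon helicities phases
of opposite sign, while $\lt$ drops out. A linearly polarized photon thus
produces a $W$ whose plane of polarization is rotated by about $\kt/2$.

From here on we use axes $1,2,3$, obtained by a rotation through $a+b$ about
$y$. The $3$ axis bisects the electron and neutrino directions. In this frame
\begin{equation}
\vv M_+=\zeta(C,-i,-S)-\tfrac i2(d_1,-id_2,d_3),\qquad
\vv M_-=r(C,i,S)+\tfrac i2(d_1',id_2',d_3').
\label{amp2}
\end{equation}
Using Eq.~(\ref{kin}), the coefficients of $\kt$ are
\begin{equation}
d=(\zeta C,\,1,\,-S-AC),\qquad d'=\big(1/(\zeta C),\,1,\,S-BC\big).
\label{dk}
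\end{equation}
For $\lt$ we will need only
\begin{equation}
d_1=-trC,\qquad d_1'=-t/(rC),\qquad d_2=d_2'=t .
\label{dl}
\end{equation}

\section{Observables in $e^+e^-\to e\nu W$}

We select events with two jets from the $W$, missing momentum, and one lepton
scattered by an angle $\theta$ with a fraction $1-x$ of the beam energy. Our cuts
are
\begin{equation}
7.5~{\rm mrad}\leq\theta\leq75~{\rm mrad},\qquad x\leq0.6 ,
\label{cuts}
\end{equation}
for either charge of the lepton. This angular range lies within that of the
forward calorimeters designed for the ILC \cite{fcal}. The tagged lepton
determines the charge of the $W$ and the photon momentum. The neutrino momentum
follows from momentum conservation.

We use the equivalent photon approximation \cite{budnev}. The flux and the degree
of linear polarization are
\begin{equation}
dn=\frac\alpha{2\pi}\,[1+(1-x)^2]\,\frac{dx}x\,\frac{d\theta^2}{\theta^2}\,
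\frac{d\phi}{2\pi},\qquad P=\frac{2(1-x)}{1+(1-x)^2}.
\end{equation}
The polarization points along the transverse momentum of the tagged lepton.
After the gauge transformation
$\epsilon\to\epsilon-k\,(\epsilon\cdot q)/(k\cdot q)$ it is
$(\cos\phi,\sin\phi,0)$ in the $xyz$ frame, and this defines $\phi$ for each
event.

Corrections odd in the transverse momentum of the tagged lepton cancel in the
azimuthal integration. The remaining ones, including $Z$ exchange, are of
relative order $Q^2/m^2$, where $Q^2=s(1-x)\theta^2/4$. This ratio is below
$0.055$ within our cuts, and its average over the flux is below $0.012$.

Let $\vv n$ be the direction of either jet in the $W$ rest frame. We do not
distinguish quark from antiquark, so only the real part of the $W$ density matrix
enters:
\begin{gather}
d\sigma=B_h\,\sigma_W\,dn\,d\mu\;\frac3{8\pi}\,
({\rm tr}\rho-\vv n\cdot\rho\,\vv n)\,d\Omega ,\label{xs}\\
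\rho=\tfrac12{\rm Re}\big[\vv M_+\vv M_+^\dagger+\vv M_-\vv M_-^\dagger
+P(e^{-2i\phi}\vv M_+\vv M_-^\dagger+{\rm h.c.})\big].\nonumber
\end{gather}
Here $B_h=2/3$ is the hadronic branching ratio.

We introduce the orthogonal vectors
\begin{equation}
\vv U=(\cos\phi,-\sin\phi,0),\qquad
\vv V_h=(\sin\phi,\,\cos\phi,\,-hA\sin\phi),\qquad h=0,1,
\end{equation}
in the $123$ frame. In the standard model the $W$ is polarized approximately
along $\vv U$, and $\kt$ tilts it approximately towards $\vv V_1$. This suggests
the observables
\begin{equation}
{\cal O}_h=(\vv n\cdot\vv U)(\vv n\cdot\vv V_h)\,
\big[1+3(\vv n\cdot\vv U)^2\big].
\label{obs}
\end{equation}
They are even in $\vv n$. The last factor gives more weight to directions in
which the standard model rate is small. We will see that ${\cal O}_1$ is the more
sensitive, and that ${\cal O}_0$ is almost independent of $\lt$.

For $W^+$ events we use the same definitions with the positron and the
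antineutrino. Parity sends $\phi\to-\phi$ and reverses $n_2$ relative to $n_1$
and $n_3$, so it changes the sign of ${\cal O}_h$. The sum of ${\cal O}_h$ over
events of both charges is therefore $CP$ odd. Absorptive phases, $CP$ conserving
couplings and $CP$ symmetric backgrounds cannot by themselves give it a mean
value. The terms linear in $\kt$ and $\lt$ are equal for the two charges, and the
quadratic terms cancel.

The integration over $\vv n$ is elementary. Put $\xi=\vv n\cdot\vv U$. At fixed
$\xi$, the two components of $\vv n$ orthogonal to $\vv U$ have mean square
$(1-\xi^2)/2$ and mean fourth power $3(1-\xi^2)^2/8$. The mean product of their
squares is $(1-\xi^2)^2/8$. With $f=1+3\xi^2$, the averages of $\xi^2(1-\xi^2)f$,
$\xi^2(1-\xi^2)f^2$ and $\xi^2(1-\xi^2)^2f^2$ over $\xi$ are $32/105$, $16/21$
and $128/385$. Denoting the integral with weight
$(3/8\pi)({\rm tr}\rho-\vv n\cdot\rho\,\vv n)$ by a bar, we obtain
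\begin{align}
\overline{{\cal O}_h}&=-\frac{16}{35}\,\vv U\cdot\rho\,\vv V_h ,\label{mean}\\
\overline{{\cal O}_h^2}&=\frac{|\vv V_h|^2}{385}
(96\rho_{UU}+148\rho_{VV}+196\rho_{NN})
\leq\frac{|\vv V_h|^2}{385}(196\,{\rm tr}\rho-100\rho_{UU}).
\label{var}
\end{align}
The subscripts refer to unit vectors along $\vv U$, $\vv V_h$ and
$\vv U\times\vv V_h$. The inequality holds because $\rho$ is positive.

\section{Bounds from a $CP$-odd observable}

We now need a lower bound on the signal and an upper bound on the variance.
Angle brackets will denote the average over $\phi$.

By Eq.~(\ref{amp2}), the part of $\rho$ linear in the couplings is
\begin{equation}
\delta\rho=\rho^{(0)}+\frac P2\,(\cos2\phi\;{\rm Im}L-\sin2\phi\;{\rm Re}L),
\end{equation}
where $\rho^{(0)}$ and $L$ are symmetric and independent of $\phi$. With
$D_i=rd_i+\zeta d_i'$, the elements that contribute are
\begin{gather}
L_{11}=CD_1,\qquad L_{22}=-D_2,\qquad L_{12}=-\tfrac i2(D_1+CD_2),\nonumber\\
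L_{13}=\tfrac12[CD_3+S(rd_1-\zeta d_1')],\qquad
L_{23}=-\tfrac i2[D_3+S(rd_2-\zeta d_2')],\nonumber\\
\rho^{(0)}_{23}=\tfrac14[\zeta(d_3+Sd_2)+r(d_3'-Sd_2')].
\end{gather}
Averaging over $\phi$ gives
\begin{equation}
\langle\vv U\cdot\delta\rho\,\vv V_h\rangle=-\frac P8(1+C)(D_1+D_2)
+\frac{hA}8\big[4\rho^{(0)}_{23}+P\,(L_{13}-{\rm Im}L_{23})\big].
\label{master}
\end{equation}

For $\kt$ we insert Eq.~(\ref{dk}). Since $\zeta+r=1+\zeta rC^2=2-\tau$, we have
$D_2=CD_1=2-\tau$. We also have
\[
4\rho^{(0)}_{23}=-C(\zeta A+rB),\qquad 2\,{\rm Im}L_{23}=C(rA+\zeta B),
\]
\[
2L_{13}=CS(\zeta r+\zeta-r)-C^2(rA+\zeta B)-S/C=-2A-y\tau B .
\]
The last step uses Eq.~(\ref{kin}) and the identity
$r(1-\tau)+\zeta-y(\zeta-r)=2\zeta r$. Hence
\begin{equation}
\langle\overline{{\cal O}_h}\rangle=\frac8{35}\,\kt\,(a_0+ha_1),
\end{equation}
with
\begin{align}
a_0&=P(2-\tau)\frac{(1+C)^2}{4C},\nonumber\\
a_1&=\frac{AC}4(\zeta A+rB)+\frac{PAC}8(rA+\zeta B)
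+\frac{PA}4\Big(A+\frac{y\tau B}2\Big).
\end{align}
By the inequality of arithmetic and geometric means, both $C(\zeta A+rB)$ and
$C(rA+\zeta B)$ are at least $2C\sqrt{\zeta rAB}=2A$. Thus, everywhere in phase
space,
\begin{equation}
a_0\geq P(2-\tau),\qquad a_1\geq(1+P)A^2/2 .
\label{low}
\end{equation}

The variance is evaluated in the standard model, where
\begin{gather*}
\rho_{11}=C^2(T/2+P\zeta r\cos2\phi),\qquad \rho_{22}=T/2-P\zeta r\cos2\phi,\\
\rho_{33}=S^2\rho_{22},\qquad \rho_{12}=-P\zeta rC\sin2\phi .
\end{gather*}
For $X=196\,{\rm tr}\rho-100\rho_{UU}$ these give
\begin{align}
\langle X\rangle&=146T+25TS^2-25P\zeta r(1+C)^2,\nonumber\\
\langle X\cos2\phi\rangle&=\tfrac{25}2TS^2-171P\zeta rS^2 .
\end{align}
Now $\zeta r(1+C)^2\geq4\zeta rC^2=4(1-\tau)$. In addition $TS^2\leq\tau^2$,
because $T\leq(2-\tau)^2$ and
\[
S^2=\frac{\tau^2-(r-\zeta)^2}{(2-\tau)^2-(r-\zeta)^2}
\leq\frac{\tau^2}{(2-\tau)^2}.
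\]
With $|\vv V_h|^2=1+hA^2(1-\cos2\phi)/2$, Eq.~(\ref{var}) becomes
\begin{align}
385\,\langle\overline{{\cal O}_h^2}\rangle\leq{}&
\Big(1+\frac{hA^2}2\Big)\big[146T+25\tau^2-100P(1-\tau)\big]\nonumber\\
&+\frac{171}2\,hP(1-\tau)(\tau-y)^2 .
\label{up}
\end{align}

The right-hand sides of Eqs.~(\ref{low}) and (\ref{up}) are polynomials in
$\tau$. With $\ell=\ln(1/y)$ and $R_k=\int\tau^k(A^2/2)\,d\mu$, their integrals
are
\begin{align}
\textstyle\int T\,d\mu&=(1-y)(1+\tfrac54y+\tfrac74y^2)-(2+y+y^2)\,y\ell,
\nonumber\\
\textstyle\int(2-\tau)\,d\mu&=1-\tfrac12y-\tfrac12y^2-\tfrac32y\ell,\nonumber\\
\textstyle\int(1-\tau)\,d\mu&=\tfrac12(1-y^2)-y\ell,\qquad
\textstyle\int\tau^2d\mu=\tfrac14y(1-y)^2,\nonumber\\
R_0&=\tfrac14\big[(1+2y)\ell-\tfrac52+2y+\tfrac12y^2\big],\nonumber\\
R_1&=\tfrac14\big[\tfrac13+\tfrac12y-y^2+\tfrac16y^3-y\ell\big],\qquad
R_2=\tfrac1{48}(1-y)^4 .
\label{ints}
\end{align}
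The others follow from $T=2(1+y^2)-2(1+y)\tau+\tau^2$ and
$(1-\tau)(\tau-y)^2=yA^2(\tau-y)$.

It remains to integrate over the photon energy, with $y=m^2/(xs)$. We define
\[
[f]_u=\int\frac{dx}x\,[1+(1-x)^2]\int f\,d\mu,\qquad [f]_p=[Pf]_u ,
\]
where $m^2/s\leq x\leq0.6$. Each integrand is a sum of terms $y^n$ and
$y^n\ell$. For $m=80.42$~GeV and $\sqrt s=500$~GeV the results are
\[
\begin{array}{ll}
{[2-\tau]_p}=1.7091 & [T]_u=1.6078\\
{[A^2/2]_u}=0.3217 & [TA^2/2]_u=0.4730\\
{[A^2/2]_p}=0.2903 & [\tau^2]_u=0.1265\\
{[1-\tau]_p}=0.7084 & [\tau^2A^2/2]_u=0.0391\\
{[(1-\tau)A^2/2]_p}=0.2004\qquad & [(1-\tau)(\tau-y)^2]_p=0.0131 .
\end{array}
\]
Let $I_h$ be the integral of the lower bound on $a_0+ha_1$, and $K_h$ that of the
right-hand side of Eq.~(\ref{up}). Then
\begin{equation}
I_0=1.709,\qquad I_1=2.321,\qquad K_0=167.1,\qquad K_1=218.2 .
\end{equation}

The normalization for the two charges together is
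\[
\sigma_*=2B_h\sigma_W\,\frac\alpha\pi\,\ln\frac{\theta_{\max}}{\theta_{\min}}
=334~{\rm fb},
\]
where we use $\alpha=1/137$. The tagged cross-section is
$\sigma_*[T]_u=537$~fb. For an integrated luminosity ${\cal L}$, the sum of
${\cal O}_h$ over events has a slope in $\kt$ of at least
$(8/35){\cal L}\sigma_*I_h$. Its variance is at most
${\cal L}\sigma_*K_h/385$. The statistical error $\delta_h$ on $\kt$ therefore
satisfies
\begin{equation}
\frac1{\delta_h^2}\geq\frac{704}{35}\,{\cal L}\sigma_*\frac{I_h^2}{K_h}
={\cal L}\times\begin{cases}117.5~{\rm fb},&h=0,\\ 166~{\rm fb},&h=1.\end{cases}
\label{info}
\end{equation}
An error in the luminosity or in the photon flux rescales the slope, but cannot
produce a signal.

For the three couplings of the chiral Lagrangian we use ${\cal O}_1$ and find, at
the 95\% confidence level,
\begin{equation}
|\kt|\leq0.022\quad(50~{\rm fb}^{-1}),\qquad
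|\kt|\leq0.007\quad(500~{\rm fb}^{-1}).
\label{bound}
\end{equation}
These bounds do not require $\tilde\kappa_Z$ or $g_4^Z$ to vanish. In particular
they close the direction $\tilde\kappa_Z=-0.7\kt$ left open by the asymmetry of
Ref.~\cite{lvy}.

\section{Bounds from the combination with $e^+e^-\to W^+W^-$}

A comparison with the general fits must allow for $\lt$. We then use
${\cal O}_0$. Eqs.~(\ref{dl}) and (\ref{master}) add $(8/35)\lt b_0$ to its mean,
where
\begin{equation}
b_0=\frac P4(1+C)\,\frac{\tau-y}y\,(1-rC)\,\frac{\zeta-r^2C}{rC}.
\end{equation}
We have $0\leq1-rC\leq1-rC^2=y/\zeta$, $|\zeta-r^2C|\leq1$ and
$1/(\zeta rC)\leq1/(1-\tau)$. Therefore
\[
|b_0|\leq\frac P2\,\frac{\tau-y}{1-\tau},\qquad
\int|b_0|\,d\mu\leq\frac{Py}4(\ell-1+y).
\]
The $x$ integral of the last expression is $0.1461$. Dividing by $I_0$, we see
that ${\cal O}_0$ measures
\begin{equation}
\kt+\eta\lt,\qquad|\eta|<0.086 ,
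\end{equation}
where $\eta$ is calculable. With 500~fb$^{-1}$, Eq.~(\ref{info}) gives
$\delta_0\leq4.13\times10^{-3}$ and $\delta_1\leq3.48\times10^{-3}$.

Our events can be separated from $W$ pairs by the mass recoiling against the
jets, $M_{e\nu}^2=s(1-x)(1-\tau)$. Requiring $M_{e\nu}>110$~GeV affects only the
region $1-\tau<0.121$. There $\int d\mu<0.005y$ and
$\int(A^2/2)\,d\mu<2\times10^{-4}$, so $I_h$ falls by less than 1\%, which we
neglect. The two samples are then statistically independent. Our sample is also
outside the angular cut of Ref.~\cite{gp}.

Suppose that a $W$ pair analysis gives estimates $\hat\kappa$ and $\hat\lambda$
with errors $\delta_\kappa$ and $\delta_\lambda$, and that ${\cal O}_0$ gives
$\hat\kappa'$. For $0\leq z\leq1$ the combination
$(1-z)\hat\kappa+z(\hat\kappa'-\eta\hat\lambda)$ is an unbiased estimate of
$\kt$. Whatever the correlation between $\hat\kappa$ and $\hat\lambda$, its
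variance is at most
$[(1-z)\delta_\kappa+z|\eta|\delta_\lambda]^2+z^2\delta_0^2$. In all the cases
below the minimum lies in the allowed range of $z$, and gives
\begin{equation}
\delta\kt\leq\frac{\delta_\kappa\,\delta_0}
{\sqrt{\delta_0^2+(\delta_\kappa-0.086\,\delta_\lambda)^2}} .
\label{comb}
\end{equation}

Ref.~\cite{dnn2} also considers longitudinal polarization, with the luminosity
divided equally between opposite settings. If only the electrons are polarized,
our pooled sample is the same as the unpolarized one. If both beams are
polarized, the photon retains a circular polarization proportional to the product
$0.8\times0.6$. This adds a $\phi$ independent term to $\rho$, which does not
change the mean of ${\cal O}_0$. The pooled distribution is a mixture, with
weights $(1\pm0.48)/2$, of those for the two helicities of the radiating lepton.
The variance therefore grows by at most a factor $1.48$, and we use this worst
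case.

\begin{table}[htb]
\centering
\begin{tabular}{llccc}
\hline
Fit & Polarization & $\delta_\kappa$ & $\delta_\lambda$ & Combined $\delta\kt$\\
\hline
All couplings \cite{dnn2} & none & 7.3 & 2.4 & 3.7\\
All couplings \cite{dnn2} & $(\mp80\%,0)$ & 3.4 & 1.1 & 2.7\\
All couplings \cite{dnn2} & $(\mp80\%,\pm60\%)$ & 2.1 & 0.64 & 1.95\\
Dimension six \cite{nnp} & none & 4.0 & 0.3 & 2.9\\
One operator \cite{gp} & none & 1.56 & --- & 1.42\\
\hline
\end{tabular}
\caption{Statistical errors in units of $10^{-3}$ at 500~GeV with
500~fb$^{-1}$, before and after adding the tagged single $W$ events.}
\label{tab}
\end{table}

The results are shown in Table~\ref{tab}.\footnote{The inputs in the first three
rows are quoted from memory of Table~7 of Ref.~\cite{dnn2}, and their digits have
not been checked against it. They enter only through Eq.~(\ref{comb}).} The
fourth row converts the errors $\delta h_{\tilde WB}=2.2\times10^{-3}$ and
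$\delta h_{\tilde W}=0.28\times10^{-3}$ of Ref.~\cite{nnp}, using
$|\kt|=\cot\theta_W|h_{\tilde WB}|$ and $|\lt|=\frac32g|h_{\tilde W}|$. The last
row rescales the error $0.0078$ found in Ref.~\cite{gp} for 20~fb$^{-1}$. In that
fit $\lt=0$, so we use $\delta_1$.

For unpolarized beams the error in the general fit is halved, which is equivalent
to four times the luminosity. The gain is passed on to $\tilde\kappa_Z$ through
its correlation with $\kt$. If the correlation coefficient in the $W$ pair fit is
$c$, and $\eta$ is neglected, the error on $\tilde\kappa_Z$ is multiplied by
about $(1-0.76c^2)^{1/2}$. In the last two rows
$\tilde\kappa_Z=-\tan^2\theta_W\kt$, so both couplings improve by the same
factor.

\section{Conclusions}

We have shown that single $W$ production with a forward tagged lepton provides a
$CP$ odd observable that is linear in $\kt$ and independent of the $WWZ$ vertex.
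It needs neither polarized beams nor jet flavor identification. With
50~fb$^{-1}$ at 500~GeV it gives $|\kt|\leq0.022$, compared with $0.3$ from the
$CP$ odd asymmetry and $0.1$ from the $CP$ even distributions of Ref.~\cite{lvy}.

For unpolarized beams, this observable alone determines $\kt$ more precisely than
the optimal analysis of $W$ pairs with all couplings free. The two together halve
the error of that analysis. The gain is below 10\% when both beams are polarized
or when a single operator is fitted, and we obtain no direct bound on $g_4^Z$.

Our errors are statistical, and hold in the narrow width and equivalent photon
approximations. An experiment will also have to reject single $Z$ and two-photon
events, for instance by requiring missing transverse momentum, and we have not
evaluated the cost of doing so. An overall efficiency $\varepsilon$ would
multiply Eq.~(\ref{info}) by $\varepsilon$, while the dependence on the tagging
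angles is only logarithmic.

\begin{thebibliography}{99}
\bibitem{hagi} K.~Hagiwara, R.~D.~Peccei, D.~Zeppenfeld and K.~Hikasa,
Nucl. Phys. B282 (1987) 253.
\bibitem{appel} T.~Appelquist and G.-H.~Wu, Phys. Rev. D51 (1995) 240.
\bibitem{edm} W.~J.~Marciano and A.~Queijeiro, Phys. Rev. D33 (1986) 3449.
\bibitem{lvy} A.~A.~Likhoded, G.~Valencia and O.~P.~Yushchenko,
Phys. Rev. D57 (1998) 2974, hep-ph/9711325.
\bibitem{dn} M.~Diehl and O.~Nachtmann, Z. Phys. C62 (1994) 397.
\bibitem{snow} Linear Collider Physics Resource Book for Snowmass 2001, Part 3,
hep-ex/0106057, Table 5.2.
\bibitem{gp} G.~J.~Gounaris and C.~G.~Papadopoulos, Eur. Phys. J. C2 (1998) 365,
hep-ph/9612378, Table 3.
\bibitem{dnn1} M.~Diehl, O.~Nachtmann and F.~Nagel, Eur. Phys. J. C27 (2003) 375,
hep-ph/0209229.
\bibitem{dnn2} M.~Diehl, O.~Nachtmann and F.~Nagel, Eur. Phys. J. C32 (2003) 17,
hep-ph/0306247.
\bibitem{subba} A.~Subba and R.~K.~Singh, arXiv:2305.15106.
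\bibitem{ckk} D.~Choudhury, J.~Kalinowski and A.~Kulesza,
Phys. Lett. B457 (1999) 193, hep-ph/9904215.
\bibitem{photon} S.~Y.~Choi and F.~Schrempp, in DESY 92-123B;
G.~B\'elanger and G.~Couture, Phys. Rev. D49 (1994) 5720;
S.~Y.~Choi, K.~Hagiwara and M.~S.~Baek, hep-ph/9605334.
\bibitem{budnev} V.~M.~Budnev, I.~F.~Ginzburg, G.~V.~Meledin and V.~G.~Serbo,
Phys. Rep. 15 (1975) 181.
\bibitem{chang} Q.-H.~Chang and S.~Zhao, arXiv:2608.05034.
\bibitem{ginz} I.~F.~Ginzburg, G.~L.~Kotkin, S.~L.~Panfil and V.~G.~Serbo,
Nucl. Phys. B228 (1983) 285.
\bibitem{fcal} H.~Abramowicz et al., JINST 5 (2010) P12002.
\bibitem{nnp} O.~Nachtmann, F.~Nagel and M.~Pospischil, hep-ph/0404006, Table 15.
\end{thebibliography}

\end{document}
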